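\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\E}{\mathcal{E}}

\title[Subgroup separability of free-by-cyclic groups]{A short proof of
Kudlinska's theorem on subgroup separability of free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kudlinska's theorem that the mapping torus of a
polynomially growing outer automorphism of a free group is subgroup separable
if and only if the outer automorphism has finite order. The proof is a single
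induction on rank, and needs no structure theory for linear growth.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup is \emph{separable} if it is an intersection of subgroups of finite
index, and a group is \emph{subgroup separable}, or \emph{LERF}, if all its
finitely generated subgroups are separable. Free groups have this property
\cite{Hall}, but Burns--Karrass--Solitar \cite{BKS} found a group
$F_2\rtimes\Z$ which does not. Niblo--Wise \cite{NW01} deduced that
\[G_{NW}=\langle a,b,c,d \mid [a,b],[b,c],[c,d]\rangle\]
is not subgroup separable, and used it as an obstruction for graph manifold
groups. Kudlinska showed that the same obstruction settles the question for
all polynomially growing monodromies \cite[Theorems~A and~3.4]{Kud}.

\begin{thmx}[Kudlinska]\label{main}
For a polynomially growing $\Phi\in\Out(F_n)$ with mapping torus
$G=F_n\rtimes_\Phi\Z$, these conditions are equivalent:
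\begin{enumerate}
\item $\Phi$ has finite order;
\item $\Phi$ has growth of order $0$;
\item $G$ has a finite index subgroup isomorphic to $F_n\times\Z$;
\item $G$ is subgroup separable;
\item no subgroup of $G$ is isomorphic to $G_{NW}$.
\end{enumerate}
\end{thmx}

The proof in \cite{Kud}, the only one we know of, passes to a unipotent power
of $\Phi$ and lowers the degree of growth to $1$ by a splitting theorem from
\cite{AHK}. In the linear case it finds $G_{NW}$ in a splitting over $\Z^2$
subgroups, which comes from the Parabolic Orbits Theorem of Cohen--Lustig
\cite{CL95,CL99}. It also quotes \cite{Levitt} for the equivalence of (1) and
(2), and \cite{NW01} for the failure of separability in $G_{NW}$.

We use none of these results. Instead we look for two elements of $G$. Let
$\pi\colon G\to\Z$ be the projection with kernel $F_n$, and call $t\in G$
\emph{large} if its centraliser in $F_n$ is non-abelian. A \emph{twist pair}
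consists of two distinct commuting large elements $s,t$ with
$\pi(s)=\pi(t)>0$. The model is a Dehn twist about a separating curve on a
surface, where $s$ and $t$ centralise the fundamental groups of the two sides.

\begin{thmx}\label{pair}
If $\Phi\in\Out(F_n)$ is polynomially growing and $F_n\rtimes_\Phi\Z$ contains
no twist pair, then $\Phi$ has finite order.
\end{thmx}

To prove this, we let $G$ act on the tree of an invariant free splitting. By
induction on rank, the edge stabilisers have large generators. Without twist
pairs, adjacent edges must have the same generator, which is then central.
Theorem~\ref{main} follows because a twist pair yields a copy of $G_{NW}$.
The only substantial result we quote is the existence of relative train track
maps, due to Bestvina--Handel \cite{BH}. It holds for all outer automorphisms,
and it also underlies the reduction to linear growth in \cite{Kud}.

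Several ingredients come from earlier work. Invariant free splittings, and
induction along them, are standard for polynomial growth (see \cite{CL16} and
\cite[\S2]{Mut}). The strategy of finding $G_{NW}$, and the choice of its
generators in Proposition~\ref{embed}, follow \cite{NW01} and
\cite[Proposition~3.2]{Kud}; there the role of the twist pair is played by the
centres of two adjacent vertex groups. The orbit count in Lemma~\ref{poison}
adapts an argument of Niblo--Wise for the Burns--Karrass--Solitar group
\cite[\S3]{NW98}. Our contribution is the direct proof of Theorem~\ref{pair}.
We do not discuss the results of \cite{Kud} on random groups, which are
independent of Theorem~\ref{main}.

\section{Background}

\subsection{Growth and mapping tori}\label{growth}

Write $F=F_n$, and let $\|g\|$ be the cyclically reduced length of $g\in F$ in
a fixed basis. Using another basis, or immersed loops in any finite graph with
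fundamental group $F$, changes $\|\cdot\|$ by a bounded factor. We call
$\Phi\in\Out(F)$ \emph{polynomially growing} if each sequence $\|\Phi^k(g)\|$,
$k\geq1$, is bounded by a polynomial in $k$. Its growth has \emph{order $0$}
if each of these sequences is bounded. Polynomial growth passes to positive
powers. It also passes to the restriction of a representative of $\Phi$ to an
invariant free factor, since a basis of the factor extends to a basis of $F$.

Let $G=F\rtimes_\Phi\Z$ and $m\geq1$. Conjugation by the elements of
$\pi^{-1}(m)$ induces exactly the automorphisms of $F$ which represent
$\Phi^m$. Thus replacing $\Phi$ by $\Phi^m$ replaces $G$ by its finite index
subgroup $\pi^{-1}(m\Z)$, and $\pi$ by $\pi/m$. If $\Phi^m=1$, this subgroup
is $F\times\langle z\rangle$ for some $z\in\pi^{-1}(m)$.

\subsection{Invariant free splittings}

The following is the part of \cite[Theorem~5.12 and Lemma~5.8]{BH} which
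concerns the top stratum $\E$ of a relative train track map (see also
\cite[\S2]{FH}).

\begin{thm}[Bestvina--Handel]\label{rtt}
Let $n\geq2$. Every $\Phi\in\Out(F_n)$ is represented by a homotopy
equivalence $f\colon\Gamma\to\Gamma$ of a finite connected graph without
vertices of valence one, taking vertices to vertices and edges to edge paths,
for which there is a non-empty set $\E$ of edges with the following
properties.
\begin{enumerate}
\item[(a)] The image of an edge outside $\E$ crosses no edge of $\E$.
\item[(b)] The $\E\times\E$ matrix $M$, whose $(E',E)$ entry is the number of
times $f(E)$ crosses $E'$ in either direction, is zero or irreducible.
\item[(c)] If $M$ has Perron--Frobenius eigenvalue $\lambda>1$, then for
$E\in\E$ and $k\geq1$, no edge of $\E$ is cancelled when the path $f^k(E)$ is
tightened.
\end{enumerate}
\end{thm}

By the Perron--Frobenius theorem, an irreducible non-negative integer matrix
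$M$ is either a permutation matrix, or has $\lambda>1$, in which case every
column sum of $M^k$ grows like $\lambda^k$. We include the proof of the
following well-known consequence.

\begin{lemma}\label{tree}
Let $n\geq2$ and let $\Phi$ be polynomially growing. After replacing $\Phi$ by
a positive power, $G$ acts without inversions on a tree $T$ so that $F$ acts
freely and transitively on the edges, and the stabiliser $F_v$ in $F$ of each
vertex $v$ is a non-trivial proper free factor.
\end{lemma}

\begin{proof}
Take $f$ as in Theorem~\ref{rtt} and fix $E\in\E$. Since $\Gamma$ has no
vertices of valence one, $f$ is onto, and so $M\neq0$.

Suppose that $\lambda>1$. Then some $f^j(E)$ crosses an edge $E'\in\E$ twice
in the same direction. Hence it has a subpath $\sigma E'$, where $\sigma$ is a
loop beginning with $E'$. Any two cyclically consecutive $\E$-edges of
$f^k(\sigma)$, together with the path between them, occur in
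$f^k(\sigma E')\subseteq f^{j+k}(E)$, so by (c) they do not cancel. Thus the
immersed loop freely homotopic to $f^k(\sigma)$ has at least as many
$\E$-edges as $f^k(E')$. This contradicts polynomial growth.

So $M$ is a permutation matrix. After passing to a power, $f(E)$ crosses $E$
exactly once, in the positive direction, and the image of no other edge
crosses $E$. Form $T$ from the universal cover of $\Gamma$ by collapsing every
edge which is not a lift of $E$. Then $F$ acts freely and transitively on the
edges of $T$. The groups $F_v$ are the conjugates of the fundamental groups of
the components of $\Gamma\setminus\mathrm{int}(E)$. These are non-trivial
proper free factors, as $n\geq2$ and $\Gamma$ has no vertices of valence one.

A lift of $f$ induces a simplicial map $\tau\colon T\to T$ which takes lifts
of $E$ to lifts of $E$, preserving their orientations, and satisfies
$\tau g=\phi(g)\tau$ for all $g\in F$, where $\phi$ is an automorphism
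representing $\Phi$. It follows that $\tau$ is bijective on edges, and hence
is an automorphism of $T$. Let the stable letter of $G=F\rtimes_\phi\Z$ act as
$\tau$.
\end{proof}

\subsection{Subgroup separability}\label{lerf}

Subgroup separability passes to subgroups and to finite index overgroups
\cite[Lemma~1.1]{Scott}, and $F\times\Z$ is subgroup separable \cite{AG}. The
one negative example we need has a direct proof.

\begin{lemma}[Niblo--Wise]\label{poison}
The group $G_{NW}$ is not subgroup separable.
\end{lemma}

\begin{proof}
Let $H=\langle d^{-1}a,\ b^{-1}c,\ d^{-1}b^{-1}c^2d,\ d^{-1}c^{-1}acd\rangle$.
In any action of $G_{NW}$, the subgroup $H$ fixes a point $p$ if and only if,
writing $q=dp$,
\begin{equation}\label{fix}
ap=q,\qquad bp=cp,\qquad bq=c^2q,\qquad a(cq)=cq.
\end{equation}

Suppose that \eqref{fix} holds in a finite set. As $b$ and $c$ commute,
$\langle b\rangle p=\langle c\rangle p$ and
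$\langle b\rangle q\subseteq\langle c\rangle q$. As $a$ commutes with $b$, and
$d$ with $c$,
\[|\langle b\rangle q|=|\langle b\rangle p|=|\langle c\rangle p|
=|\langle c\rangle q|.\]
Hence $q$ and $cq$ lie in the same $\langle b\rangle$-orbit. Since $a$ fixes
$cq$ and commutes with $b$, it fixes $q$. But $ap=q$, so $p=q$ and $a$ fixes
$p$. Applying this to coset actions, we see that every finite index subgroup
containing $H$ contains $a$.

Now let $G_{NW}$ act on the set $\{p_i,q_i\mid i\in\Z\}$ as follows. Put
\[bp_i=cp_i=p_{i+1},\qquad bq_i=q_{i+2},\qquad cq_i=q_{i+1}.\]
Let $d$ exchange $p_i$ with $q_i$, and let $a$ exchange $p_i$ with $q_{2i}$
and fix each $q_{2i+1}$. The three defining relations hold, and so does
\eqref{fix} with $p=p_0$. Since $ap_0\neq p_0$, we have $a\notin H$.
\end{proof}

\section{Polynomially growing automorphisms}

We first find a twist pair, and then use it to embed $G_{NW}$.

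\begin{proof}[Proof of Theorem~\ref{pair}]
We induct on $n$. For $n\leq1$ the group $\Out(F)$ is finite, so let $n\geq2$.
We may replace $\Phi$ by a positive power, since this preserves the hypotheses
and does not affect the conclusion.

Let $T$ be the tree of Lemma~\ref{tree}. As $F$ is free and transitive on
edges, each edge $e$ is fixed by exactly one element $t_e\in\pi^{-1}(1)$. The
stabiliser of an endpoint $v$ of $e$ is $G_v=F_v\rtimes\langle t_e\rangle$.
This mapping torus has polynomially growing monodromy and contains no twist
pair, and $F_v$ has rank less than $n$. By induction its monodromy has finite
order. There are at most two orbits of vertices, so after passing to a further
power of $\Phi$, and to the same power of each $t_e$, we have
\[G_v=F_v\times\langle z_v\rangle\quad\text{with }\pi(z_v)=1,
\quad\text{for every vertex }v.\]

\emph{Each $t_e$ is large.} Let $e=[v,w]$ and write $t_e=uz_v$ with
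$u\in F_v$. Then $t_e$ commutes with a non-trivial element $u_v\in F_v$: take
$u_v=u$ if $u\neq1$, and any non-trivial element otherwise. Likewise $t_e$
commutes with a non-trivial $u_w\in F_w$. Since $F$ acts freely on edges,
$u_v$ fixes only $v$ and $u_w$ fixes only $w$. So $u_w$ does not preserve the
fixed set of $u_v$, and these two elements do not commute.

\emph{If $e$ and $e'$ share a vertex $v$, then $t_e=t_{e'}$.} By hypothesis,
commuting large elements of $\pi^{-1}(1)$ are equal. If $F_v$ is abelian then
so is $G_v$, and hence $t_e=t_{e'}$. If $F_v$ is non-abelian then $z_v$ is
large and central in $G_v$, and hence $t_e=z_v=t_{e'}$.

As $T$ is connected, $t=t_e$ does not depend on $e$. For every $g\in F$ we get
$gtg^{-1}=t_{ge}=t$, so $\Phi$ is trivial.
\end{proof}

\begin{prop}\label{embed}
If $G=F\rtimes_\Phi\Z$ contains a twist pair, then $G_{NW}$ embeds in $G$, and
$\|\Phi^k(h)\|$ is unbounded for some $h\in F$.
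\end{prop}

\begin{proof}
Let $s,t$ be a twist pair. Then $g=st^{-1}$ is a non-trivial element of $F$
which commutes with $s$ and $t$. Its centraliser in $F$ is cyclic, while $s$
and $t$ are large. So there are $x,y\in F$, neither commuting with $g$, such
that $[x,s]=[t,y]=1$. If $x$ and $y$ commuted, they would have a common
non-trivial power. This power would commute with $s$ and $t$, hence with $g$,
and then so would $x$.

Thus $g,x,y$ are pairwise non-commuting, so their axes in the Cayley tree of
$F$ have no common ends. By ping-pong, $g^m,x^m,y^m$ freely generate a free
group for large $m$. Replacing $s,t,x,y$ by their $m$th powers replaces $g$ by
$g^m$, so we may assume that $g,x,y$ is a basis of a subgroup $K\leq F$.

The element $t=g^{-1}s$ commutes with $g$ and $y$, and $txt^{-1}=g^{-1}xg$. It
therefore normalises $K$, and since $\pi(t)\neq0$,
\begin{align*}
\langle K,t\rangle=K\rtimes\langle t\rangle
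&=\langle g,x,y,t\mid txt^{-1}=g^{-1}xg,\ [g,t],\ [t,y]\rangle\\
&=\langle x,s,t,y\mid [x,s],\ [s,t],\ [t,y]\rangle\simeq G_{NW},
\end{align*}
where the second line comes from substituting $s=gt$.

Finally, $t^k(xy)t^{-k}=g^{-k}xg^ky$ has cyclically reduced length $2k+2$ in
the basis of $K$. Since $K$ acts freely and cocompactly on a subtree of the
Cayley tree of $F$, this length agrees with $\|\cdot\|$ up to a bounded
factor. So we may take $h=xy$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly $(1)\Rightarrow(2)$. We saw $(1)\Rightarrow(3)$ in
Section~\ref{growth} and $(3)\Rightarrow(4)$ in Section~\ref{lerf}, and
Lemma~\ref{poison} gives $(4)\Rightarrow(5)$. If $(1)$ fails, then $G$
contains a twist pair by Theorem~\ref{pair}, so both $(2)$ and $(5)$ fail by
Proposition~\ref{embed}.
\end{proof}

\end{document}
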